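\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\hat{\mathcal F}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Geometric resolutions]{An elementary proof of the geometric resolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lytchak's theorem that a singular Riemannian foliation has a geometric resolution exactly when it is infinitesimally polar, including all stated properties of the canonical resolution. From the theory of singular Riemannian foliations we use only the stratification and the local model.
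\end{abstract}

\maketitle

\section{Introduction}

Much more is known about regular Riemannian foliations than about singular ones, such as the decomposition of a manifold into the orbits of an isometric action. It is therefore useful to know when the singular leaves can be removed without changing the geometry of the space of leaves. Lytchak \cite{Lyt} made this question precise and answered it.

\begin{defn}
A \emph{geometric resolution} of a singular Riemannian foliation $(M,\F)$ consists of a regular Riemannian foliation $(N,\mathcal G)$ and a smooth surjection $F:N\to M$ such that $c$ and $F\circ c$ have the same transverse length for every smooth curve $c$ in $N$.
\end{defn}

The terminology is recalled in Section \ref{prelim}. The purpose of this paper is a simpler proof of the following result, \cite[Theorem 1.1]{Lyt}.

\begin{thm}[Lytchak]\label{main}
A singular Riemannian foliation $\F$ on a Riemannian manifold $M$ admits a geometric resolution if and only if it is infinitesimally polar. In that case there is a canonical geometric resolution $p:(\hat M,\hF)\to(M,\F)$ such that:
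\begin{enumerate}
\item $\dim\hat M=\dim M$, the map $p$ is a diffeomorphism over the regular part of $M$, and it induces a bijection of the leaf spaces.
\item $p$ is proper and $1$-Lipschitz. If $M$ is compact or complete, then so is $\hat M$.
\item The isometry group of $(M,\F)$ acts isometrically on $(\hat M,\hF)$, and $p$ is equivariant.
\item If the leaves of $\F$ are the orbits of an isometric action of a Lie group $G$, then the leaves of $\hF$ are the orbits of the lifted action.
\item For complete $M$, the foliation $\F$ has no horizontal conjugate points if and only if $\hF$ has none.
\item For complete $M$, the foliation $\F$ is polar if and only if $\hF$ is.
\end{enumerate}
\end{thm}

For polar foliations the resolution is due to Boualem \cite{Bou} and T\"oben \cite{Tob}. The only proof of the general case that we know is the one in \cite{Lyt}, which also mentions a simplified treatment of group actions by Wiesendorf. That proof transfers Boualem's theorem to the given metric by a gauge transformation, and finds the normal distribution from the geodesic flow on the manifold of regular horizontal vectors studied in \cite{LT}. For the converse it sharpens the curvature explosion theorem of \cite{LT}, using equifocality \cite{AT} and isoparametric submanifolds. Statements (5) and (6) are deduced from further results of \cite{LT} and from Alexandrino's integrability theorem \cite{Al}.

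None of these results is used here. Besides Molino's stratification and local model, we need only Sard's theorem, O'Neill's formula and, for (6) alone, a theorem of Blumenthal and Hebda on regular foliations.

The proof runs as follows. A foliation of codimension $k$ on a Euclidean space is polar as soon as one affine $k$-plane is everywhere horizontal. The differential of a resolution at a single point over $x$ provides such a plane for the infinitesimal foliation at $x$. This gives the only if part, with no curvature estimates near the singular set. For the if part we take for $\hat M$ the closure, in the Grassmannian bundle, of the set of tangent spaces of regular leaves. This set does not involve the metric, and in the local model it is the graph of a smooth map. The normal distribution extends to $\hat M$ because its vectors solve linear equations with smooth, injective coefficient matrices. Everything else follows by continuity and by lifting curves.

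Several ingredients are borrowed. The resolution we obtain is Lytchak's, up to a normalization of the metric along the leaves. The dimension counts in Lemma \ref{planes}(1) and Section \ref{onlyif}, the use of a basis of regular vectors in Lemma \ref{lift}, and the form of the metric come from \cite{Lyt}. Rescaling towards the infinitesimal foliation is the method of \cite{LT}; we apply it to the map rather than to the curvature. The closure $\hat M$ is the Nash blow-up of the foliation, see \cite{Ser}, \cite{Lou}. Caramello and dos Santos \cite[Section 3]{CS} deduce from Lytchak's theorem that his resolution is such a closure, and use this to lift foliated flows. We reverse the order and derive the theorem from this description.

Sections \ref{onlyif} and \ref{desing} both rely on Section \ref{euclid}, but can be read in either order.

\section{Preliminaries}\label{prelim}

\subsection{Singular Riemannian foliations}
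Manifolds are second countable, and $(M,g)$ is connected and of dimension $n$. A \emph{singular Riemannian foliation} $\F$ is a partition of $M$ into connected injectively immersed submanifolds, the leaves, with two properties. First, the tangent space $V_x$ of the leaf through any point $x$ is spanned by values of \emph{vertical} vector fields, that is, of smooth fields tangent to all leaves. Second, a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. The flows of compactly supported vertical fields preserve $\F$ and generate a group that is transitive on each leaf.

Let $H_x=V_x^\perp$ be the \emph{horizontal} space and $P=P_x$ the orthogonal projection onto it. By the first property, limits of horizontal vectors are horizontal and the dimension of the leaves is lower semicontinuous. A submanifold is \emph{horizontal} if all its tangent vectors are. The \emph{transverse length} of a curve $c$ is $\int|Pc'|$.

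\subsection{Stratification and local model}\label{model}
We use the following two facts due to Molino \cite[Chapter 6]{Mol}; see also \cite[Subsections 2.1 and 2.3]{LT}. Let $k$ be the \emph{codimension} of $\F$, the smallest codimension of a leaf. Points on leaves of codimension $k$ are called \emph{regular}.

\smallskip
(A) The set $M_0$ of regular points is open, dense and connected. The components of the sets of constant leaf dimension, called \emph{strata}, are embedded submanifolds on which $\F$ is a regular Riemannian foliation. Every stratum $\Sigma\ne M_0$ satisfies $\codim(\F,\Sigma)<k$.

\smallskip
(B) For each $x\in M$, the Euclidean space $(T_xM,g_x)$ carries a singular Riemannian foliation $T_x\F$ of codimension $k$. Some chart $\phi$ around $x$, with values in $T_xM$, $\phi(x)=0$ and $D_x\phi=\Id$, takes $\F$ to $T_x\F$. The foliation $T_x\F$ is invariant under positive homotheties, and is the product of the single leaf $V_x$ with a foliation of $H_x$. If $\F$ is given by an isometric action of a Lie group $G$, the latter foliation is given by the identity component of the isotropy group $G_x$.

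\smallskip
When $x$ is fixed, we write $W_v$ for the vertical space of $T_x\F$ at $v\in T_xM$. By (B),
\begin{equation}\label{hom}
V_x\subset W_v=W_{tv}=W_{v+u}\qquad\text{for } t>0,\ u\in V_x .
\end{equation}

\subsection{Sections and conjugate points}\label{defs}
A \emph{section} is a connected horizontal immersed submanifold, possibly with self-intersections, that meets all leaves. The foliation $\F$ is \emph{polar} if every point lies on a section, and \emph{infinitesimally polar} if $T_x\F$ is polar for all $x$. Sections have dimension $k$, since the leaves through a submanifold of smaller dimension cover only a null set in $M_0$. So the horizontal distribution of a polar foliation is integrable on $M_0$.

An \emph{$\F$-Jacobi field} along a horizontal geodesic $\gamma$ is the variation field of a family of horizontal geodesics starting on the leaf of $\gamma(0)$. The foliation has \emph{no horizontal conjugate points} if every $\F$-Jacobi field that is vertical at some positive time is vertical at all times \cite{LT}.

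\subsection{Tubes and limit planes}\label{limit}
Let $Gr$ be the bundle of pairs $(x,E)$, where $E\subset T_xM$ is a linear subspace of dimension $n-k$, and let $p(x,E)=x$. For any singular Riemannian foliation we set
$$\hat M_0=\{(x,V_x):x\in M_0\},\qquad \hat M=\text{the closure of $\hat M_0$ in $Gr$}.$$
These sets do not depend on $g$, and diffeomorphisms preserving $\F$ act on them by their differentials.

Let $Q$ be a small ball around a point $x$ in its leaf. The exponential map sends the normal vectors to $Q$ of length less than a small $\epsilon$ diffeomorphically onto an open set $O$, a \emph{tube at $x$}. Define $r(\exp v)=|v|$ on $O$. By the Gauss lemma, the gradient $R$ of the smooth function $r^2/2$ is $R(\exp v)=\frac{d}{dt}\big|_{t=1}\exp(tv)$. Hence $R$ is horizontal, and by continuity
\begin{equation}\label{radial}
R(y)\perp E\qquad\text{for all }(y,E)\in\hat M\text{ with }y\in O .
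\end{equation}

\begin{lem}\label{basic}
For any singular Riemannian foliation the following hold.
\begin{enumerate}
\item $p:\hat M\to M$ is proper and surjective, and $V_x\subset E$ for all $(x,E)\in\hat M$. In particular, the preimage of $M_0$ in $\hat M$ is $\hat M_0$.
\item For each $v\in H_x$ there is $(x,E)\in\hat M$ with $v\perp E$.
\item Let $(c(t),E_t)$ be a smooth curve in $Gr$ that lies in $\hat M$ and satisfies $c'(t)\in E_t$. Then $c$ is a smooth curve in one leaf.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fibers of $Gr$ are compact, $\hat M$ is closed and $M_0$ is dense, so $p$ is proper and onto. For a vertical field $X$, the closed condition $X(x)\in E$ holds on $\hat M_0$, hence on $\hat M$.

(2) Put $\gamma(t)=\exp(tv)$ and choose $(\gamma(t),E_t)\in\hat M$ for small $t>0$. By \eqref{radial}, $\gamma'(t)\perp E_t$. Take a subsequential limit as $t\to0$.

(3) In a tube at $c(t_0)$, the function $r^2\circ c$ has derivative zero by \eqref{radial}. So $c(t)\in Q$ for $t$ near $t_0$.
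\end{proof}

\section{The Euclidean case}\label{euclid}

In this section $M$ is the Euclidean space $\R^n$. For a regular point $y$ we put $S_y=y+H_y$. The results below also follow from the theory of isoparametric foliations (compare \cite[Proposition 3.5]{Lyt} and \cite{Al}), but direct proofs are short.

\begin{lem}\label{planes}
\textup{(1)} A horizontal affine subspace $S$ of dimension at least $k$ has dimension $k$, and the regular points are dense in it.

\textup{(2)} If the horizontal distribution is integrable near a regular point $y$, then all of $S_y$ is horizontal.
\end{lem}

\begin{proof}
(1) In a non-empty open subset of $S$, the points of largest leaf dimension form an open set. So some ball in this subset lies in a single stratum $\Sigma$. At a point $y$ of the ball, $T_yS$ and $V_y$ are orthogonal subspaces of $T_y\Sigma$. Thus $k\le\dim S\le\codim(\F,\Sigma)$. By (A), $\Sigma=M_0$ and $\dim S=k$.

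(2) The local integral manifold through $y$ contains all short horizontal segments starting at $y$. So it contains a ball $D$ around $y$ in $S_y$, and $D$ is horizontal. Let $z\in S_y$. For each $y'\in D$ the segment from $y'$ to $z$ starts horizontally, hence $z-y'\in H_z$. These vectors span $H_y$.
\end{proof}

\begin{prop}\label{flat}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\F$ is polar;
\item[(b)] some affine subspace of dimension at least $k$ is horizontal;
\item[(c)] $S_y$ is horizontal for every regular point $y$.
\end{enumerate}
If they hold, then every horizontal affine $k$-plane meets every leaf, and $(y,E)\in\hat M$ if and only if $y+E^\perp$ is horizontal. In particular, whenever $z\in y+E^\perp$ is regular,
\begin{equation}\label{key}
(y,E)\in\hat M\iff E=V_z .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{planes}(2), (a) implies (c). Clearly (c) implies (b).

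Assume (b). The set $U$ of regular points $y$ with $S_y$ horizontal is closed in $M_0$, and non-empty by Lemma \ref{planes}(1). Near $y\in U$ the foliation is given by a Riemannian submersion. Its restriction to $S_y$ is a local isometry, so the base is flat near the image of $y$. By O'Neill's formula \cite{ON}, the curvature of the base on the plane given by orthonormal horizontal fields $X,Y$ is $\frac34$ times the squared norm of the vertical part of $[X,Y]$. So the horizontal distribution is integrable near $y$, and $U$ is open by Lemma \ref{planes}(2). As $M_0$ is connected, (c) follows.

Assume (c). If $(y,E)\in\hat M$, then $y+E^\perp$ is a limit of horizontal planes, hence horizontal. Conversely, if $y+E^\perp$ is horizontal, then $y$ is a limit of regular points $z$ of this plane, and $V_z=E$ at each of them. So $(y,E)\in\hat M$. This also gives \eqref{key}, and by Lemma \ref{basic}(1) every point lies on a horizontal $k$-plane.

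It remains to show that a horizontal $k$-plane $S_1$ meets the leaf through any given point $y$; this also proves (a). Let $S_0$ be a horizontal $k$-plane through $y$. Choose a smooth path $z:[0,1]\to M_0$ from $S_0$ to $S_1$, and a smooth orthonormal frame $e_i(t)$ of $H_{z(t)}$. For a curve $c=z+\sum a_ie_i$, the condition $c'(t)\in V_{z(t)}$ is the linear system
$$a_j'+\sum_i a_i\langle e_i',e_j\rangle+\langle z',e_j\rangle=0,\qquad j=1,\dots,k .$$
It has a solution on $[0,1]$ with $c(0)=y$. The curve $(c(t),V_{z(t)})$ lies in $\hat M$ by \eqref{key}. By Lemma \ref{basic}(3), the point $c(1)\in S_1$ is on the leaf of $y$.
\end{proof}

\section{The only if part}\label{onlyif}

Let $F:(N,\mathcal G)\to(M,\F)$ be a geometric resolution. We write $P$ for the horizontal projections in both manifolds, and first differentiate the defining condition.

\begin{lem}\label{pointwise}
$|P\,DF(w)|=|Pw|$ for all $w\in TN$.
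\end{lem}

\begin{proof}
Take a curve $c$ with $c'(0)=w$ and put $\gamma=F\circ c$. Let $\ell(t)$ be the common transverse length of $c$ and $\gamma$ on $[0,t]$. Since $\mathcal G$ is regular, $\ell(t)/t\to|Pw|$ as $t\to0$. Choose a tube at $\gamma(0)$, and a vertical field $X$ whose value at $\gamma(0)$ is the vertical part of $\gamma'(0)$. Where $r>0$, the gradient of $r$ is a horizontal unit vector. Hence, for small $t>0$,
$$r(\gamma(t))\le\ell(t)\le\int_0^t|\gamma'(s)-X(\gamma(s))|\,ds .$$
After division by $t$, both outer terms tend to $|P\gamma'(0)|$.
\end{proof}

By Sard's theorem, $DF$ is surjective at some point. There $P\circ DF$ has rank at least $k$, and by the lemma it kills the vertical space. So the codimension of $\mathcal G$ is at least $k$.

Now let $x\in M$ be arbitrary. Choose $z\in F^{-1}(x)$, let $Z$ be the horizontal space at $z$, and put
$$A=D_zF|_Z,\qquad A_0=P_x\circ A .$$
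By Lemma \ref{pointwise}, $A_0$ is an isometric embedding, so $\dim A_0(Z)\ge k$. We show that $A_0(Z)$ is horizontal for $T_x\F$. By Proposition \ref{flat}, this implies that $T_x\F$ is polar.

Identify a neighborhood of $x$ with its image under the chart $\phi$, and put $f=F\circ\exp_z$ near $0\in Z$. Then $f(0)=0$ and $D_0f=A$. Let $a,w\in Z$ and $u\in W_{Aa}$. Choose a vertical field $X$ of $T_x\F$ with $X(Aa)=u$. For small $t>0$, the vector $X(f(ta)/t)$ is vertical at $f(ta)$ by \eqref{hom}. So Lemma \ref{pointwise} gives
$$|P\,D_{ta}\exp_z(w)|\le\big|D_{ta}f(w)-X(f(ta)/t)\big| ,$$
where the right side is measured by $g$ at $f(ta)$. The projection $P$ is continuous on $N$, so letting $t\to0$ we get $|w|\le|Aw-u|$.

The maps $A$ and $A_0$ differ by a map into $V_x$. By \eqref{hom}, the last inequality therefore says that
$$|A_0w|\le|A_0w-u|\qquad\text{for all }u\in W_{A_0a}.$$
Thus $A_0w\perp W_{A_0a}$ for all $a,w\in Z$, as claimed. This proves the only if part of Theorem \ref{main}.

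\section{Desingularization}\label{desing}

From now on $\F$ is infinitesimally polar, and $\hat M$ is the set defined in Subsection \ref{limit}.

\subsection{Smooth structure}
Fix $x\in M$, and call $v\in T_xM$ a \emph{regular vector} if it is a regular point of $T_x\F$. Since $\hat M$ does not depend on the metric, $D\phi$ identifies it, over a neighborhood of $x$, with the corresponding set for the polar foliation $T_x\F$. Over $x$ this identification is the identity.

By Proposition \ref{flat} and Lemma \ref{planes}(1), for each $(x,E)\in\hat M$ the regular vectors are dense in $E^\perp$, and
\begin{equation}\label{det}
E=W_v\qquad\text{for every regular }v\in E^\perp .
\end{equation}
Conversely, for regular $v$ the pairs $(tv,W_{tv})=(tv,W_v)$ converge to $(0,W_v)$ as $t\downarrow0$. So the fiber of $\hat M$ over $x$ is
\begin{equation}\label{fiber}
\{(x,W_v): v\in T_xM\text{ regular}\}.
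\end{equation}

\begin{lem}\label{smooth}
$\hat M$ is a smooth $n$-dimensional submanifold of $Gr$.
\end{lem}

\begin{proof}
Let $(x,E_0)\in\hat M$. We work in the chart $\phi$ with the flat metric $g_x$, and fix a regular $v\in E_0^\perp$. For $(y,E)\in Gr$ near $(0,E_0)$, let $a$ be the point where $y+E^\perp$ meets $v+E_0$, and let $b$ be the orthogonal projection of $y$ to $E_0^\perp$. Then $y$ is the point where $a+E^\perp$ meets $b+E_0$, so $(a,b,E)$ are smooth coordinates on $Gr$. The point $a$ is close to $v$, hence regular. By \eqref{key}, in these coordinates $\hat M$ is the graph $E=W_a$ over an open subset of $(v+E_0)\times E_0^\perp$.
\end{proof}

The smooth map $x\mapsto(x,V_x)$ is inverse to $p:\hat M_0\to M_0$. So $\hat M_0$ is an open dense copy of $M_0$ in $\hat M$, and $\hat M$ is connected.

\subsection{Normal distribution}
Let $\Pi_E$ denote the orthogonal projection onto $E^\perp$. If $\xi\in T_{(x,E)}Gr$ is the initial velocity of a curve $(x_t,E_t)$, put
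$$B(\xi)=\frac{\nabla}{dt}\Big|_{t=0}\Pi_{E_t}\in\operatorname{End}(T_xM).$$
As $(x,E)\mapsto\Pi_E$ embeds $Gr$ in $\operatorname{End}(TM)$, the assignment $\xi\mapsto(p_*\xi,B(\xi))$ is a smooth injective map of vector bundles. On $\hat M$, a single value of $B(\xi)$ is enough.

\begin{lem}\label{inj}
Let $(x,E)\in\hat M$ and let $v\in E^\perp$ be regular. Then the linear map $\xi\mapsto(p_*\xi,B(\xi)v)$ is injective on $T_{(x,E)}\hat M$.
\end{lem}

\begin{proof}
Let $\xi$ be in the kernel. In the chart $\phi$, represent it by a curve $(y_t,E_t)$ in $\hat M$, so that $y_0=y_0'=0$. Let $v_t$ be the projection of $v$ to $E_t^\perp$, with respect to the flat metric $g_x$. The curve $(0,E_t)$ in $Gr$ also represents $\xi$, so $v_0'=B(\xi)v=0$. By \eqref{key}, $E_t=W_{y_t+v_t}$ for small $t$. Since $W$ is smooth near the regular vector $v$, we get $E_0'=0$. Hence $\xi=0$.
\end{proof}

\begin{lem}\label{lift}
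There is a unique smooth family of linear maps $\sigma:E^\perp\to T_{(x,E)}\hat M$, $(x,E)\in\hat M$, with $p_*\sigma(v)=v$ for all $v$.
\end{lem}

\begin{proof}
On the dense set $\hat M_0$ we must take $\sigma(v)=p_*^{-1}v$. This gives uniqueness, and it suffices to extend $\sigma$ locally.

On $\hat M_0$, the vector $\sigma(v)$ is the initial velocity of $(\gamma(t),V_{\gamma(t)})$, where $\gamma(t)=\exp(tv)$. Differentiating $\Pi_{V_{\gamma(t)}}\gamma'(t)=\gamma'(t)$ gives
\begin{equation}\label{lin}
\big(p_*\sigma(v),\,B(\sigma(v))v\big)=(v,0).
\end{equation}
Near a given point of $\hat M$, choose a smooth frame $v_1,\dots,v_k$ of the bundle $E^\perp$ whose values at that point are regular vectors. By Lemma \ref{inj}, the bundle maps
$$\Phi_i:T\hat M\to p^*(TM\oplus TM),\qquad\Phi_i(\xi)=(p_*\xi,B(\xi)v_i),$$
are injective at that point, hence on a neighborhood. There the image of $\Phi_i$ is a smooth subbundle. By \eqref{lin} it contains the smooth section $(v_i,0)$ over $\hat M_0$, and so everywhere. Thus $\sigma(v_i):=\Phi_i^{-1}(v_i,0)$ is a smooth extension, and it satisfies $p_*\sigma(v_i)=v_i$.
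\end{proof}

\subsection{The leaves}
At $(x,E)\in\hat M$ we define
$$\hat H=\sigma(E^\perp),\qquad\hat V=\{\xi\in T_{(x,E)}\hat M:p_*\xi\in E\}=\ker(\Pi_E\circ p_*).$$
Since $\sigma$ is a right inverse of $\Pi_E\circ p_*$, these are complementary smooth distributions. On $\hat M_0$ they correspond to $H$ and $V$. By density $\hat V$ is involutive, so it defines a regular foliation $\hF$.

\begin{lem}\label{leaves}
We have $p_*\hat V=V_x$ at every $(x,E)\in\hat M$. The leaves of $\hF$ are the preimages of the leaves of $\F$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(3), $p$ maps leaves into leaves and $p_*\hat V\subset V_x$.

Let $\varphi_t$ be the flow of a compactly supported vertical field $X$. The curve $(\varphi_t(x),D\varphi_t(E))$ lies in $\hat M$. Its projection has velocity $X$, so it is tangent to $\hat V$ by Lemma \ref{basic}(1). Hence $p_*\hat V=V_x$, and every leaf of $\hF$ is mapped onto a leaf of $\F$.

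Finally, by \eqref{fiber} the fiber over $x$ is the image of the connected manifold of regular vectors under a smooth map. The differential of this map takes values in $\ker p_*\subset\hat V$. So each fiber lies in one leaf.
\end{proof}

\subsection{Riemannian structure}
Write $\xi^{\hat V}$ for the $\hat V$-component of $\xi\in\hat V\oplus\hat H$ and set, using the Hilbert--Schmidt norm,
\begin{equation}\label{metric}
\hat g(\xi,\xi)=|p_*\xi|^2+|B(\xi^{\hat V})|^2 .
\end{equation}
If this vanishes, then $p_*\xi=0$, so $\xi=\xi^{\hat V}$, $B(\xi)=0$ and $\xi=0$. Thus $\hat g$ is a smooth Riemannian metric. The distributions $\hat V$ and $\hat H$ are orthogonal, because $p_*$ sends them into $E$ and $E^\perp$.

The transverse part $|\Pi_Ep_*\xi|^2$ of $\hat g$ agrees on $\hat M_0$ with that of $g$. So its Lie derivative along any section of $\hat V$ vanishes on $\hat M_0$, and hence on $\hat M$. This says that $\hF$ is a Riemannian foliation of $(\hat M,\hat g)$.

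The map $p_*$ sends $\hat V$ to $V_x$, and sends $\hat H$ isometrically onto $E^\perp\subset H_x$. Therefore
\begin{equation}\label{trans}
|Pp_*\xi|=|P\xi|\qquad\text{for all }\xi\in T\hat M ,
\end{equation}
and $p$ is a geometric resolution.

\subsection{Proof of Theorem \ref{main}}
The equivalence has been proved. It remains to verify the six properties.

\smallskip
(1) This is contained in Lemma \ref{smooth}, the remark following it, and Lemma \ref{leaves}.

\smallskip
(2) The map $p$ is proper by Lemma \ref{basic} and $1$-Lipschitz by \eqref{metric}. So $\hat M$ is compact if $M$ is. If $M$ is complete, every closed bounded subset of $\hat M$ lies in the preimage of a compact set, so $\hat M$ is complete.

\smallskip
(3) Isometries of $(M,\F)$ act on $Gr$ by their differentials. This action commutes with $p$ and preserves $\hat M$, $B$ and, by uniqueness, $\sigma$. Hence it preserves $\hF$ and $\hat g$.

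\smallskip
(4) By (3) and Lemma \ref{leaves}, it suffices to show that $G_x$ is transitive on the fiber over $x$. Let $(x,E),(x,E')\in\hat M$, and take a regular $v\in E^\perp$. By Proposition \ref{flat}, the plane $(E')^\perp$ meets the leaf of $T_x\F$ through $v$. Both $E^\perp$ and $(E')^\perp$ lie in $H_x$, so by (B) the intersection contains a regular vector $hv$ with $h\in G_x$. It is orthogonal to $hE$ and to $E'$, and \eqref{det} gives $hE=W_{hv}=E'$.

\smallskip
(5) First, $p$ maps horizontal geodesics to horizontal geodesics. On $\hat M_0$ this holds because $g$ and $\hat g$ have the same horizontal distribution and the same local quotients. The initial acceleration of $p(\exp t\xi)$ depends continuously on $\xi\in\hat H$, so it vanishes for all such $\xi$, and the claim follows.

Hence $p_*$ maps $\hF$-Jacobi fields to $\F$-Jacobi fields. By \eqref{trans}, a field and its image are vertical at the same times. So it is enough to show that every $\F$-Jacobi field $J$, along any horizontal geodesic $\gamma$, is such an image.

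Let $L$ be the leaf of $\gamma(0)$, and take a tube at $\gamma(0)$. After rescaling time, we may assume that $|\gamma'(0)|$ is smaller than the radius of the tube. The normal exponential map of $L$ is then a local diffeomorphism at $\gamma'(0)$. So an $\F$-Jacobi field along $\gamma$ is determined by its value at time $1$.

Put $y=\gamma(1)$. By Lemma \ref{basic}(2) there is $(y,E)\in\hat M$ with $PJ(1)\perp E$. At this point the image of $p_*$ is $V_y\oplus E^\perp$, which contains $J(1)$. Choose a curve $(y_s,E_s)$ in $\hat M$ through $(y,E)$ with $y_0'=J(1)$. By \eqref{radial} we have $R(y_s)\in E_s^\perp$. Let $\hat\gamma_s$ be the horizontal geodesic of the complete manifold $\hat M$ with
$$\hat\gamma_s(1)=(y_s,E_s),\qquad\hat\gamma_s'(1)=\sigma(R(y_s)).$$
Then $p\circ\hat\gamma_s$ is the radial geodesic of the tube that starts on $L$ and reaches $y_s$ at time $1$. These geodesics form a variation of $\gamma$ whose field equals $J$ at time $1$, and hence at all times. All $\hat\gamma_s$ start on the leaf $p^{-1}(L)$, so their variation field is an $\hF$-Jacobi field with image $J$.

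\smallskip
(6) The restriction of $p$ to a section of $\hF$ is a horizontal immersion that meets all leaves of $\F$. Since $p$ is onto, $\F$ is polar if $\hF$ is.

Conversely, let $\F$ be polar. Then $\hat H$ is involutive on $\hat M_0$, hence on $\hat M$. Its integral manifolds are totally geodesic, because horizontal geodesics stay horizontal. By \cite{BH}, a complete simply connected Riemannian manifold with a totally geodesic foliation whose normal bundle is integrable is topologically a product, and the two foliations are the product foliations. Applied to the universal covering of $\hat M$, this shows that every maximal integral manifold of $\hat H$ meets every leaf of $\hF$. So $\hF$ is polar. \qed

\begin{thebibliography}{99}

\bibitem{Al} M. M. Alexandrino, \emph{Proofs of conjectures about singular Riemannian foliations}, Geom. Dedicata \textbf{119} (2006), 219--234.

\bibitem{AT} M. M. Alexandrino and D. T\"oben, \emph{Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3271--3280.

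\bibitem{BH} R. A. Blumenthal and J. J. Hebda, \emph{De Rham decomposition theorems for foliated manifolds}, Ann. Inst. Fourier \textbf{33} (1983), no.~2, 183--198.

\bibitem{Bou} H. Boualem, \emph{Feuilletages riemanniens singuliers transversalement int\'egrables}, Compositio Math. \textbf{95} (1995), 101--125.

\bibitem{CS} F. C. Caramello Jr. and L. Ribeiro dos Santos, \emph{Infinitesimally polar Killing foliations via geometric resolutions}, preprint (2026), arXiv:2610.25582.

\bibitem{Lou} R. Louis, \emph{A series of Nash resolutions of a singular foliation}, arXiv:2301.08706.

\bibitem{Lyt} A. Lytchak, \emph{Geometric resolution of singular Riemannian foliations}, Geom. Dedicata \textbf{149} (2010), 379--395; arXiv:0904.2019.

\bibitem{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139; arXiv:0709.2607.

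\bibitem{Mol} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, Boston, 1988.

\bibitem{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{Ser} S. Sert\"oz, \emph{Residues of singular holomorphic foliations}, Compositio Math. \textbf{70} (1989), 227--243.

\bibitem{Tob} D. T\"oben, \emph{Parallel focal structure and singular Riemannian foliations}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1677--1704.

\end{thebibliography}

\end{document}
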